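\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{problem}{Problem}[section]
\newtheorem{theo}[problem]{Theorem}
\newtheorem{prop}[problem]{Proposition}
\newtheorem{cor}[problem]{Corollary}
\newtheorem{lema}[problem]{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}
\title{{\Large Symmetric products of punctured surfaces\\
and their algebraic structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_{g,k}$ be a surface of genus $g$ with $k$ punctures, and let
$m\geq 2$, $k\geq m+2$. We determine all smooth quasi-projective
varieties that are homeomorphic, or only properly homotopy equivalent,
to the symmetric product $SP^m(M_{g,k})$. For $g\geq 1$ each of them is
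the $m$-th symmetric product of a unique algebraic curve. For $g=0$ each
is the complement of $k$ hyperplanes in general position in
$\mathbb{CP}^m$. The proof starts from the signature with coefficients in
a unitary local system, a value of the cycle index of $S_m$, and uses
Hodge theory to find the curve at infinity.
\end{abstract}

\section{Introduction}

Projective space and the affine plane can be recognized by their
topology. A compact K\"ahler manifold homeomorphic to $\mathbb{CP}^m$ is
$\mathbb{CP}^m$ \cite{HK}, \cite{Yau}, and a smooth complex algebraic
surface homeomorphic to $\mathbb{C}^2$ is $\mathbb{C}^2$ \cite{Ram}. Both
spaces are symmetric products $SP^m(M)=M^m/S_m$ of surfaces.

Let $M_{g,k}$ be the closed oriented surface of genus $g$ with $k\geq1$
points removed. Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c \cite{BGZ}
asked how much of a surface is retained by the topology of its symmetric
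product. The manifolds $SP^m(M_{g,k})$ and $SP^m(M_{g',k'})$ are homotopy
equivalent when $2g+k=2g'+k'$. By computing signatures they showed that
these manifolds are not homeomorphic if $g\neq g'$ and
$\max\{g,g'\}\geq m/2$. Gugnin \cite{Gug} removed the last restriction.
These theorems compare one symmetric product with another, whereas the
classical theorems above compare one variety with all others. This
suggests the following.

\medskip\noindent
{\bf Questions:}
\begin{enumerate}
\item[(A)] Does topology recognize a symmetric product among all smooth
algebraic varieties?
\item[(B)] What are the algebraic structures on the manifold
$SP^m(M_{g,k})$?
\end{enumerate}

We answer both questions, in every genus and dimension, when there are at
least $m+2$ punctures. Varieties are complex and connected.

\begin{theo}\label{main}
Let $m\geq 2$ and $k\geq m+2$. Let $U$ be a smooth quasi-projective
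variety which is properly homotopy equivalent (for example, homeomorphic)
to $SP^m(M_{g,k})$.
\begin{itemize}
\item If $g\geq 1$, then $U\cong SP^m(C)$ for a smooth algebraic curve
$C$ of genus $g$ with $k$ punctures, unique up to isomorphism.
\item If $g=0$, then $U$ is isomorphic to the complement of $k$
hyperplanes in general position in $\mathbb{CP}^m$.
\end{itemize}
\end{theo}

The varieties listed for given $g,k,m$ are the complements of normal
crossing divisors in one connected family, so they are all diffeomorphic
to $SP^m(M_{g,k})$.

\begin{cor}
For $g\geq1$, $m\geq 2$ and $k\geq m+2$, the smooth quasi-projective
varieties homeomorphic to $SP^m(M_{g,k})$ are classified by the moduli
space $\mathcal{M}_{g,k}/S_k$. None of them has an exotic smooth
structure.
\end{cor}

Ordinary homotopy equivalence is not enough, by the examples from
\cite{BGZ}. The bound $k\geq m+2$ is the best one that holds in all
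genera. Indeed $SP^m(M_{0,m+1})=(\mathbb{C}^*)^m$ is diffeomorphic to
$E\times\mathbb{C}\times(\mathbb{C}^*)^{m-2}$ for any elliptic curve $E$.
We do not treat $g\geq1$ with $k\leq m+1$. The closed case is related to
Debarre's conjecture on minimal classes \cite{Deb}, about which nothing
is claimed here.

The main step is to describe $U$ at infinity.

\begin{theo}\label{tech}
In the situation of Theorem~\ref{main} there are a smooth projective
compactification $X$ of $U$, with Albanese variety $A$ of dimension $g$, a
bundle $\mathcal{P}=\mathbb{P}(\alpha_1\oplus\dots\oplus\alpha_k)$ with
$\alpha_i\in\Pic^0(A)$ and homogeneous coordinates $x_1,\dots,x_k$, and a
morphism $f:X\to\mathcal{P}$ over $A$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $f$ is birational onto its image $W$, and no $x_i$ vanishes
on $U$.
\item[\rm(b)] $W_I:=W\cap\{x_i=0,\ i\in I\}$ has pure dimension $m-|I|$,
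and is empty if $|I|>m$.
\item[\rm(c)] If $|J|=m$, then $W_J$ is one point $z_J$. At this point $W$
is smooth and the $x_i$, $i\in J$, are local coordinates.
\end{enumerate}
\end{theo}

The closest earlier result that we know is due to Mendes Lopes, Pardini
and Pirola \cite{MPP}. They recognize a surface of general type and
irregularity $q$, birationally, as a product or a symmetric square of
curves, provided that it contains a divisor of arithmetic genus $q$ and
positive self-intersection. Section~\ref{s:curve} is a higher dimensional
argument in the spirit of their theorem and of the Matsusaka--Ran
criterion \cite{Ran}. In our case the curve is not given and has to be
extracted from the topology.

Several tools are borrowed. Polytopes governing the Hodge theory of
unitary local systems go back to Libgober \cite{Lib} and Budur
\cite{Bud}. Lemma~\ref{span} uses a cellular resolution like those of
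\cite{BS}, \cite{FLTZ}. Lemma~\ref{orthant} uses the injectivity argument
of Esnault and Viehweg \cite{EV}, and relation (\ref{bal}) is the
balancing condition of tropical geometry.

We often use Kawamata--Viehweg vanishing \cite{Laz}. If $B$ is a
$\mathbb{Q}$-divisor on a smooth projective $X$ whose fractional part has
simple normal crossings, then $H^q(X,K_X+\lceil B\rceil)=0$ for $q>0$ when
$B$ is nef and big. Likewise $R^qf_*\cO(K_X+\lceil B\rceil)=0$ for $q>0$
when $f$ is generically finite onto its image and $B$ is $f$-nef.

\subsection{Signature as a function of the character}

From now on $U$ is as in Theorem~\ref{main}, so $\dim U=m$. Put
$M=M_{g,k}$ and $\Gamma=H_1(M;\mathbb{Z})=\pi_1(U)$. The loops
$e_1,\dots,e_k$ around the punctures span a direct summand
$N_0\subset\Gamma$, and the only relation among them is $\sum e_i=0$. A
character $\rho:\Gamma\to S^1$ defines local systems $L_\rho$ on $M$ and on
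$U$. The next proposition contains all the topology that we need.

\begin{prop}\label{top}
{\rm (a)} $H^n(U;\mathbb{C})=\Lambda^nH^1(U;\mathbb{C})$ for $n\leq m$, and
$H^n(U;\mathbb{C})=0$ for $n>m$.

{\rm (b)} If $\rho\neq1$, then $H^n(U;L_\rho)=H^n_c(U;L_\rho)=0$ for
$n\neq m$. The map $H^m_c(U;L_\rho)\to H^m(U;L_\rho)$ is bijective if and
only if $\rho(e_i)\neq1$ for all $i$.

{\rm (c)} Let $\rho(e_i)=\exp(2\pi\sqrt{-1}\,a_i)$ with $0<a_i<1$, and let
$j=\sum a_i$. Up to a sign independent of $\rho$, the signature of the
Hermitian intersection form on $H^m_c(U;L_\rho)$ is
\begin{equation}\label{sigma}
\sigma(j)=[t^m](1+t)^{g-1+j}(1-t)^{g-1+k-j}.
\end{equation}
\end{prop}

\noindent{\bf Proof:} These statements depend only on the proper homotopy
type, so we may take $U=SP^m(M)$. The pull-back of $L_\rho$ to $M^m$ is
$L_\rho^{\boxtimes m}$. Hence the cohomology of $U$, with or without
compact supports, is the $m$-th graded symmetric power of that of $M$.
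Since $M$ is homotopy equivalent to a graph, we obtain (a) and the
vanishing in (b).

The map in (b) is $\Lambda^m$ of $H^1_c(M;L_\rho)\to H^1(M;L_\rho)$. Both
spaces have dimension $2g+k-2\geq m$, and this map is bijective exactly
when $L_\rho$ is acyclic on every boundary circle. In that case
Riemann--Roch gives the Hodge numbers $g-1+j$ and $g-1+k-j$ for
$H^1(M;L_\rho)$, and these are the indices of the intersection form.
Passing to $\Lambda^m$ gives (\ref{sigma}).

\medskip
In terms of the cycle index, $\sigma(j)=Z(S_m;2j-k,\chi,2j-k,\chi,\dots)$
with $\chi=\chi(M)$. This is a twisted form of the formulas of
\cite{Zag}, \cite{BGZ}. Note that $\sigma$ is a polynomial of degree
exactly $m$, with leading coefficient $2^m/m!$.

Choose a smooth projective $X\supset U$ such that $D=X\setminus U=\sum
D_\nu$ has simple normal crossings, and write $K=K_X$. Let
$w_\nu\in\Gamma$ be the class of a small loop around $D_\nu$, its {\em
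meridian}. Let $N$ be the smallest direct summand of $\Gamma$ containing
all meridians, and $V=N\otimes\mathbb{R}$. Then $\Gamma/N$ is
$H_1(X;\mathbb{Z})$ modulo torsion. For a function $\varphi$ on $V$ put
\[
\dv\varphi=\sum_\nu\varphi(w_\nu)D_\nu .
\]
By the Gysin sequence, $\dv b$ is homologous to zero for $b\in V^*$. Its
class lies in $\Pic^0(X)$ if $b$ is integral on $N$.

For $b\in V^*$ there is a unique logarithmic $1$-form with residues
$b(w_\nu)$ and purely imaginary periods. Adding it to the flat unitary
connection of $\alpha\in\Pic^0(X)$, we obtain a character $\rho(b,\alpha)$.
It restricts to $\exp(-2\pi\sqrt{-1}\,b)$ on $N$, and as $\alpha$ varies we
obtain all characters with this restriction. The canonical extension of
the local system, the one with residues in $[0,1)$, is
$\alpha+\lfloor\dv b\rfloor$. We recall the following result.

\begin{theo}{\rm (Deligne \cite{Del}, Timmerscheidt \cite{Tim})}\label{deg}
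Let $L$ be a unitary local system on the complement of a simple normal
crossing divisor $D$ in a smooth projective variety $X$, with canonical
extension $\mathcal{L}$. The spectral sequence
$H^q(X,\Omega^p(\log D)\otimes\mathcal{L})\Rightarrow H^{p+q}(X\setminus
D;L)$ degenerates at $E_1$.
\end{theo}

Together with Proposition~\ref{top}(b) and Serre duality, this shows that
for $\rho(b,\alpha)\neq1$ and $q>0$,
\begin{equation}\label{van}
H^q(K+\alpha+\lceil\dv b\rceil)=0=H^q(K+D+\alpha+\lfloor\dv b\rfloor).
\end{equation}
We denote the two spaces of sections by
\[
S(b,\alpha)=H^0(K+\alpha+\lceil\dv b\rceil)\ \subset\
\bar S(b,\alpha)=H^0(K+D+\alpha+\lfloor\dv b\rfloor).
\]

\begin{lema}\label{pure}
Suppose that $\rho=\rho(b,\alpha)$ is nontrivial on every $e_i$. Then
$S(b,\alpha)=\bar S(b,\alpha)$. If $\rho$ has finite order, the signature
of $H^m_c(U;L_\rho)$ equals, up to a sign independent of $\rho$,
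\[
\sum_p\chi\bigl(X,\Omega^p(\log D)(\alpha+\lfloor\dv b\rfloor)\bigr).
\]
\end{lema}

\noindent{\bf Proof:} Let $\rho$ have finite order. The groups in question
are eigenspaces in the cohomology of a finite Galois cover of $U$. The
isomorphism $H^m_c(U;L_\rho)\to H^m(U;L_\rho)$ is strict for the Hodge
filtration, and on $F^m$ it is the inclusion $S\subset\bar S$. So $S=\bar
S$.

This isomorphism factors through the cohomology of a smooth equivariant
compactification of the cover. There $H^m_c(U;L_\rho)$ consists of
primitive classes, because $H^{m+2}_c(U;L_\rho)=0$. By the Hodge--Riemann
relations the signature is $\pm\sum(-1)^ph^{p,m-p}$. This is the stated
sum, since all cohomology lies in total degree $m$.

For general $\rho$, the dimensions of $S$ and $\bar S$ are Euler
characteristics by (\ref{van}). They depend only on $\lceil\dv b\rceil$
and $\lfloor\dv b\rfloor$. Characters of finite order with the same two
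divisors come arbitrarily close to $\rho$, so again $S=\bar S$.

\begin{prop}
$N_0\subset N$.
\end{prop}

\noindent{\bf Proof:} Suppose that $e_1\notin N$, and let $1\leq j\leq
k-2$. Choose $\rho$ of finite order with $\rho(e_1)=1$, with
$a_2,\dots,a_k\in(0,1)$, and with $a_2+\dots+a_k=j$. Without changing
$\rho|N$ we can move $\rho(e_1)$ slightly in either direction, through
characters of finite order. The sum $\sum a_i$ then becomes $j$ on one
side and $j+1$ on the other. By Lemma~\ref{pure} the signature does not
depend on $\alpha$, so $\sigma(j)=\sigma(j+1)$. Thus the polynomial
$\sigma(j+1)-\sigma(j)$, of degree $m-1$, has $k-2\geq m$ roots, which is
impossible.

\subsection{Polytopes of differential forms}

Let $s\neq0$ be a rational section of $K+\alpha$ which is regular on $U$.
Put $\ell_\nu(s)=1+\operatorname{ord}_{D_\nu}s$ and
\[
\Pi(s)=\{b\in V^*: s\in S(b,\alpha)\}
=\{b:\ \ell_\nu(s)+b(w_\nu)>0\mbox{ for all }\nu\}.
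\]
This open polyhedron is bounded. Indeed, if all $b(w_\nu)\geq0$, then
$\dv b$ is effective and homologous to zero, so $b=0$. At a boundary point
$b$ of $\Pi(s)$ we have $s\in\bar S(b,\alpha)\setminus S(b,\alpha)$.
Lemma~\ref{pure} therefore gives the following.

\begin{lema}\label{facet}
If $\Pi(s)\neq\emptyset$, then each of its facets lies in a hyperplane
$b(e_i)=n$ with $n\in\mathbb{Z}$.
\end{lema}

For a set $\tau$ of components of $D$ with a common point, let
$\cone(\tau)\subset V$ be the cone spanned by their meridians. A function
on $V$ is {\em adapted} if it is linear on each such cone.

Write vectors of $N_0\otimes\mathbb{R}$ as $v=\sum v_ie_i$, where the $v_i$
are defined up to a common constant. Choose finitely many integral forms
$b_r$ which span $V^*$ and whose restrictions to $N_0$ include all
$v_i-v_l$. After blowing up intersections of components of $D$, we may
assume that no $b_r$ changes sign on any $\cone(\tau)$. This is the usual
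elimination of indeterminacy for monomial functions. The polytope
$Q=\sum[-b_r,b_r]$ then has an adapted support function.

\begin{lema}\label{span}
Let $P\subset V^*$ be a polytope with nonempty interior $P^\circ$, and
suppose that $\varphi(v)=\max_{b\in P}b(v)$ is adapted. Then
\[
H^0(K+\alpha+\lceil\dv\varphi\rceil)=\sum_{b\in P^\circ}S(b,\alpha).
\]
\end{lema}

\noindent{\bf Proof:} The hyperplanes $b(w_\nu)\in\mathbb{Z}$, for
$w_\nu\neq0$, cut $P^\circ$ into finitely many open cells $F$. On each cell
the sheaf $\cO_F=\cO(K+\alpha+\lceil\dv b\rceil)$ is constant, and
$\cO_F\subset\cO_{F'}$ if $F$ is a face of $F'$. Let $\mathcal{C}_r$ be the
sum of the $\cO_F$ over the cells of codimension $r$. The cellular
coboundary gives a complex
\[
0\to\mathcal{C}_d\to\dots\to\mathcal{C}_0\to
\cO(K+\alpha+\lceil\dv\varphi\rceil)\to0,\qquad d=\dim V.
\]

We claim that it is exact. Near a point lying on the components $\tau$,
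all terms are generated by Laurent monomials in their equations $z_\nu$.
So exactness can be checked one monomial $\prod z_\nu^{n_\nu}$ at a time.
The monomial lies in $\cO_F$ exactly when $F$ is contained in the open
convex set
\[
\{b\in P^\circ:\ n_\nu+1+b(w_\nu)>0\mbox{ for }\nu\in\tau\}.
\]
Since $\varphi$ is adapted, a single point of $P$ maximizes all
$b(w_\nu)$, $\nu\in\tau$. Hence this set is nonempty exactly when the
monomial lies in the last term. The compactly supported cohomology of a
nonempty open convex set is $\mathbb{C}$, in top degree. This proves the
claim.

It remains to see that $H^r(X,\mathcal{C}_r)=0$ for $r\geq1$. A cell of
positive dimension contains a point with $\rho(b,\alpha)\neq1$, so
(\ref{van}) applies to it. A cell of dimension zero has $r=d\geq k-1>m$.

\medskip
Let $\fg=H^0(X,\Omega^1(\log D))=F^1H^1(U;\mathbb{C})$. By
Proposition~\ref{top}(a),
\begin{equation}\label{forms}
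H^0(K+D)=F^mH^m(U;\mathbb{C})=\Lambda^m\fg .
\end{equation}
Residues give a surjection $\fg\to V^*\otimes\mathbb{C}$, so elements of
$\Lambda^m\fg$ can be evaluated on $m$-tuples of meridians. They have no
poles along components with $w_\nu=0$.

A {\em corner} is a point where $m$ components of $D$ meet. The residue of
$\eta\in\Lambda^m\fg$ at a corner is its value on the $m$ meridians. We
call the corner {\em essential} if these meridians are linearly
independent. Essential corners exist, because the weight $2m$ part of
$H^m(U)$ is detected by residues at corners and equals
$\Lambda^m(V^*\otimes\mathbb{C})\neq0$.

\begin{lema}\label{orthant}
Let $\Lambda$ be the span of the meridians at an essential corner. Then
$\Lambda$ is spanned by $m$ of the vectors $e_i$. The cones of all
essential corners spanning $\Lambda$ lie in a single orthant for this
basis. Moreover $N=N_0$.
\end{lema}

\noindent{\bf Proof:} Let $p$ be the corner. Choose a small $\delta\in V^*$
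which vanishes on $\Lambda$ and on no meridian outside $\Lambda$. Then
$\lfloor\dv\delta\rfloor=-B$, where $B$ is the sum of the components with
$\delta(w_\nu)<0$. We first show that some $\eta\in H^0(K+D-B)$ has nonzero
residue at $p$.

Let $\pi:\hat X\to X$ be the blow-up of $p$, with exceptional divisor $E$,
and let $\hat D$ be the strict transform of $D$. The local system $L$ of
$\rho(\delta,0)$ extends to $\hat U=\hat X\setminus\hat D$, with canonical
extension $\cO(-\pi^*B)$. For $\mathcal{M}=\cO(K_{\hat X}+\hat D-\pi^*B)$
there is an exact sequence
\[
0\to\mathcal{M}\to\pi^*\cO(K+D-B)\to\cO_E\to0 .
\]
The obstruction to lifting $1\in H^0(\cO_E)$ lies in $H^1(\hat
X,\mathcal{M})$. It vanishes on $\hat U$, where any element of
$\Lambda^m\fg$ with residue $1$ at $p$ provides a lift. By
Theorem~\ref{deg}, the map $H^1(\hat X,\mathcal{M})\to H^{m+1}(\hat U;L)$ is
injective, and it factors through $H^1(\hat U,\mathcal{M})$. So the
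obstruction vanishes and $\eta$ exists.

Apply Lemma~\ref{span} to $P=\delta+\varepsilon Q$, with $\varepsilon>0$
very small. Here $\lceil\dv\varphi\rceil$ is $D-B$ with the components of
zero meridian omitted, and $\eta$ has no poles on these. So $\eta$ is a
sum of forms $s\in H^0(K+D-B)$ with $\Pi(s)\neq\emptyset$. Take one with
nonzero residue at $p$. Then $\delta$ lies in the closure of $\Pi(s)$. The
defining inequalities that become equalities at $\delta$ are those with
$\ell_\nu(s)=0$ and $w_\nu\in\Lambda$.

Let $O\subset\Lambda$ be the cone spanned by these meridians. It is dual
to the tangent cone of $\Pi(s)$ at $\delta$. Hence it contains no line,
and its extremal rays are normal to facets of $\Pi(s)$. By
Lemma~\ref{facet} they are spanned by vectors $\pm e_i$. Since
$s\in\Lambda^m\fg$, its residue is nonzero at every essential corner
spanning $\Lambda$. So $O$ contains the cones of all these corners. Any
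$m+1$ of the $e_i$ are independent, so $O$ is an orthant on $m$ of them.

Finally, $\Pi(s)$ is bounded, so the normals to its facets span $V$. Thus
$N=N_0$.

\medskip
In particular $A={\rm Alb}(X)$ has dimension $g$, and $\dim\fg=g+k-1$.

\begin{prop}\label{signs}
After replacing every $e_i$ by $-e_i$ if necessary, the cone of each
essential corner lies in a cone spanned by $m$ of the vectors $e_i$.
\end{prop}

\noindent{\bf Proof:} Let $\Lambda_I$ be the span of the $e_i$, $i\in I$.
It is given by the condition that the $v_l$, $l\notin I$, are all equal.
When $\Lambda_I$ is spanned by an essential corner, let $O_I$ be the
orthant of Lemma~\ref{orthant}.

Take $m-1$ of the components through an essential corner. Call this set
$\tau$, let $\Lambda'$ be the span of its meridians, and let $Z$ be the
curve through the corner in which these components meet. We have $\dv
b\cdot Z=0$ for all $b$ vanishing on $\Lambda'$. Hence
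\begin{equation}\label{bal}
\sum w_\nu\equiv0\pmod{\Lambda'},
\end{equation}
where the sum runs over the points at which $Z$ meets a further component
$D_\nu$. Each term outside $\Lambda'$ comes from an essential corner whose
cone has the facet $\cone(\tau)$.

We first show that the essential cones spanning $\Lambda_I$ cover $O_I$.
Otherwise one of them has a facet $\cone(\tau)$ which meets the interior
of $O_I$ and is not a facet of any such cone on the other side of
$\Lambda'$. Then $\Lambda'$ is not spanned by vectors $e_i$. Now
$\Lambda_I\cap\Lambda_{I'}=\Lambda_{I\cap I'}$ unless the complements of
$I$ and $I'$ are disjoint, in which case the intersection has dimension
$2m-k+1$. So $\Lambda'$ can lie in a second $\Lambda_{I'}$ only if $k=m+2$
and $\Lambda'=\{v_a=v_b,\ v_c=v_d\}$ with $a,b,c,d$ distinct. It then lies
in no third one. Thus the terms of (\ref{bal}) lie on at most two lines of
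$V/\Lambda'$, and those on $\Lambda_I/\Lambda'$ add up to zero by
themselves. This produces a cone on the other side, a contradiction.

For each $i\in I$ we can therefore choose $\tau$ with
$\Lambda'=\Lambda_{I'}$, $I'=I\setminus\{i\}$. The essential corners on $Z$
span spaces $\Lambda_{I'\cup\{l\}}$, whose orthants have the same signs as
$O_I$ on $I'$. Relation (\ref{bal}) becomes $\sum_{l\notin
I'}c_l\epsilon_le_l\equiv0$, where $c_l\geq0$, $c_i>0$, and $\epsilon_l$ is
the sign of $e_l$ in $O_{I'\cup\{l\}}$. The only relation among these
$e_l$ modulo $\Lambda'$ is their sum. So all $c_l$ are positive and all
$\epsilon_l$ are equal.

In other words, any $i\in I$ can be exchanged for any $l\notin I$. The new
index inherits the sign of the old one, and the other signs are unchanged.
The exchanges $i\to l$, $i'\to i$, $l\to i'$ lead back to $I$, so $i$ and
$i'$ have the same sign in $O_I$. All $m$-element sets are connected by
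exchanges, and the proposition follows.

\subsection{The divisors at infinity}

We make the choice of sign given by Proposition~\ref{signs}, and define
\[
\varphi_i(v)=v_i-\min_lv_l,\qquad H_i=\dv\varphi_i,\qquad H=\sum_iH_i .
\]
The $\varphi_i$ are adapted. The $H_i$ are effective divisors without a
common point, and their differences lie in $\Pic^0(X)$. Their equations
$x_i$ define a morphism $f:X\to\mathcal{P}$ to a bundle as in
Theorem~\ref{tech}. The support $D'$ of $H$ consists of the components
with $w_\nu\neq0$.

The common numerical class $x$ of the $H_i$ is nef. Using flat unitary
metrics on $\Pic^0$, we can represent it by the pull-back of the
Fubini--Study form. The forms $d\log(x_i/x_1)\in\fg$, $i>1$, are
independent, so by (\ref{forms}) the product of $m$ of them is nonzero.
Hence $x^m>0$, and $f$ is generically finite onto $W=f(X)$.

\begin{lema}\label{simplex}
No meridian is a positive multiple of any $-e_l$. Every nonempty $\Pi(s)$
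is a simplex $\{b:\ b(e_i)>n_i\mbox{ for all }i\}$ with
$n_i\in\mathbb{Z}$.
\end{lema}

\noindent{\bf Proof:} Let $\psi=\min_{i\neq l}\varphi_i$ and $E=\dv\psi\geq
0$. The divisors $H_i-E$, $i\neq l$, are effective and have no common
point, so $x-E$ is nef. By Proposition~\ref{signs}, $\psi$ vanishes on the
cone of every essential corner.

Let $Z$ be an intersection of components $\tau$ with independent
meridians, and let $\varphi$ be adapted. Choose $b\in V^*$ equal to
$\varphi$ on $\cone(\tau)$. Then $\dv\varphi\cdot Z$ is numerically
equivalent to $\sum_{\nu\notin\tau}(\varphi-b)(w_\nu)[Z\cap D_\nu]$. A term
of this sum vanishes if $w_\nu$ lies in the span of the meridians of
$\tau$. By induction, the product of $E$ with $m-1$ divisors of adapted
functions is a combination of essential corners lying on components of
$E$. There are no such corners, so $(x-E)^m=x^m$.

Subtracting a nonzero effective divisor from a nef and big divisor
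strictly decreases its volume \cite[Theorem A]{FKL}. Hence $E=0$. Since
$\psi(-e_l)=1$, the first assertion follows. The inner normals of $\Pi(s)$
are multiples of meridians, so the second follows from Lemma~\ref{facet}
and boundedness.

\begin{prop}\label{lc}
If $c_i\in\mathbb{Z}$, $\sum c_i>0$ and $\alpha\in\Pic^0(X)$, then
\[
H^0\Bigl(K+\alpha+\sum c_iH_i\Bigr)=
H^0\Bigl(K+\alpha+\sum(c_i-1)H_i+D'\Bigr).
\]
In particular $H^0(K+H)=\Lambda^m\fg$.
\end{prop}

\noindent{\bf Proof:} The right side is contained in the left. The simplex
$P=\{b:\ b(e_i)\leq c_i\}$ has support function $\sum c_i\varphi_i$. By
Lemma~\ref{span}, the left side is spanned by sections $s$ for which
$\Pi(s)$ meets $P^\circ$. For these, the integers of Lemma~\ref{simplex}
satisfy $n_i\leq c_i-1$. The infimum of $b(w_\nu)$ on $\Pi(s)$ is $\sum
n_i\varphi_i(w_\nu)$. Hence
$\ell_\nu(s)+\sum(c_i-1)\varphi_i(w_\nu)\geq0$, which is the required
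condition along $D'$. The last statement follows from (\ref{forms}).

\medskip
For $I\subset\{1,\dots,k\}$ let $\mathbf{K}_I$ be the Koszul complex of the
$x_i$, $i\in I$. Its term in degree $-r$ is the sum of the sheaves
$\cO(-\sum_{i\in I'}H_i)$ over $I'\subset I$, $|I'|=r$.

\begin{cor}\label{count}
For $|I|\leq m$,
\[
\dim\mathbb{H}^0\bigl(X,\mathbf{K}_I(K+H)\bigr)\leq
\binom{g+k-1-|I|}{m-|I|}.
\]
\end{cor}

\noindent{\bf Proof:} The terms of the complex have no higher cohomology,
by Kawamata--Viehweg vanishing. So the group is
$\Lambda^m\fg/\sum_{i\in I}H^0(K+H-H_i)$. The annihilator $\fg_i\subset\fg$
of $e_i$ is spanned by holomorphic forms and by the $d\log(x_l/x_{l'})$
with $l,l'\neq i$. Thus $\Lambda^m\fg_i\subset H^0(K+H-H_i)$. The quotient
$\Lambda^m\fg/\sum_{i\in I}\Lambda^m\fg_i$ has the stated dimension.

\medskip\noindent
{\bf Proof of Theorem~\ref{tech}:} Let $\cK=f_*\cO(K)$ and
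$\cK'=f_*\cO(K-H+D')\subset\cK$. Note that
$H-D'=\lfloor(1-\varepsilon)H\rfloor$ for small $\varepsilon>0$. So neither
sheaf has higher direct images, and after twisting by $\cO(j)\otimes\alpha$
with $j\geq k$ neither has higher cohomology. By Proposition~\ref{lc} the
twisted sheaves have the same sections. Therefore
$(\cK/\cK')(j)\otimes\alpha$ is acyclic for all $\alpha$. The
Fourier--Mukai transform is an equivalence \cite{Muk}, so the derived
direct image of $(\cK/\cK')(j)$ on $A$ is zero for all $j\geq k$. Hence
$\cK'=\cK$.

Suppose that a component $Z$ of $W_I$ has codimension $c<|I|$ in $W$. We
argue as in the proof of Skoda's theorem \cite[9.6]{Laz}. Localize $W$ at
the generic point of $Z$, with maximal ideal $\mathfrak{m}$. On $X$ the
$x_i$, $i\in I$, generate $\cO(-G)$, where $G=\dv(\min_{i\in I}\varphi_i)$.
The closed fibre of $f$ has dimension less than $c$, so $c$ general linear
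combinations of these $x_i$ still generate $\cO(-G)$. Their Koszul complex
is exact, and $R^qf_*\cO(K-rG)=0$ for $q>0$, $r\geq0$. It follows that
\[
f_*\cO(K-cG)\subset\mathfrak{m}\,f_*\cO(K-(c-1)G)\subset\mathfrak{m}\cK .
\]
On the other hand $H-D'\geq cG$, because $c<|I|$. So
$\cK=\cK'\subset\mathfrak{m}\cK$, contrary to Nakayama's lemma. Since
$x^m>0$, the sets $W_I$ with $|I|\leq m$ are nonempty. This proves (b).

Now let $|J|=m$, so that $W_J$ is finite. By Corollary~\ref{count}, the
sheaf $\cK/(x_i)_{i\in J}\cK$ has length at most $1$. The multiplicity of a
system of parameters on a module is at most the length of the quotient, so
\[
0<x^m=\chi(\mathbf{K}_J\otimes\cK)\leq1 .
\]
Thus $x^m=1$, the map $f$ is birational onto $W$, and $W_J$ is a single
point $z_J$. The functions $x_i$, $i\in J$, define a finite map of degree
one from the germ $(W,z_J)$ to $(\mathbb{C}^m,0)$. Such a map is an
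isomorphism. This proves (a) and (c).

\subsection{The curve at infinity}\label{s:curve}

In this subsection $g\geq1$. Let $\bar W$ be the normalization of $W$.
Sections on $X$ of line bundles coming from $\mathcal{P}$ are the same as
sections on $\bar W$.

Fix $I$ with $|I|=m-1$. By Grothendieck duality, $Rf_*\mathbf{K}_I$ is the
dual of $\mathbf{K}_I\otimes\cK(\sum_{i\in I}H_i)[1]$. The complex
$\mathbf{K}_I\otimes\cK$ lies in degrees $\leq0$ and is supported on the
curve $W_I$. Hence $Rf_*\mathbf{K}_I$ lies in degrees $\geq0$, and
$R^0f_*\mathbf{K}_I$ is a sheaf of pure dimension one. The product on
$\mathbf{K}_I$ makes it a commutative algebra over $f_*\cO_X$. Its spectrum
$Y=Y_I$ is a projective curve without embedded points, finite over $\bar
W$. For a line bundle $L$ coming from $\mathcal{P}$,
\begin{equation}\label{compare}
H^0(Y,L)=\mathbb{H}^0(X,\mathbf{K}_I\otimes L),\qquad
H^1(Y,L)\subset\mathbb{H}^1(X,\mathbf{K}_I\otimes L).
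\end{equation}
Over the smooth locus of $W$ we have $Y=W_I$. So the divisors $H_l$,
$l\notin I$, cut out $k-m+1$ distinct smooth points $y_l=z_{I\cup\{l\}}$
of $Y$.

\begin{lema}\label{lift}
{\rm (a)} $H^0(Y,\alpha)=H^0(X,\alpha)$ for $\alpha\in\Pic^0(X)$.

{\rm (b)} $H^0(Y,L)=H^0(X,L)$ for $L\in H_1+\Pic^0(X)$, unless
$L\cong\cO(H_i)$ for some $i\in I$.

{\rm (c)} $h^1(\cO_Y)=g$, and $\Pic^0(X)\to\Pic^0(Y)$ is an isomorphism.
\end{lema}

\noindent{\bf Proof:} A line bundle of class $-jx$, $j\geq1$, has no
cohomology in degrees below $m$. A nontrivial $\alpha\in\Pic^0(X)$ has none
in degrees $0$ and $1$, by Theorem~\ref{deg} and
Proposition~\ref{top}(b). So in both (a) and (b), the terms of negative
degree in the Koszul complex contribute to hypercohomology only in total
degrees $\geq1$. Now use (\ref{compare}).

The group $\mathbb{H}^1(X,\mathbf{K}_I(-\sum_{l\notin I}H_l))$ is Serre dual
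to the group in Corollary~\ref{count}. Since $h^0(\cO_Y)=1$ by (a),
\[
h^1(\cO_Y)+k-m=h^1\Bigl(\cO_Y\bigl(-\textstyle\sum y_l\bigr)\Bigr)\leq g+k-m .
\]
So the connected group $\Pic^0(Y)$ has dimension at most $g$. By (a), the
$g$-dimensional group $\Pic^0(X)$ injects into it. This proves (c).

\begin{prop}\label{symm}
There are a smooth projective curve $T$ of genus $g$, distinct points
$p_1,\dots,p_k\in T$, and a birational morphism $e:X\to SP^m(T)$ such that
$H_l$ is the pull-back of $p_l+SP^{m-1}(T)$.
\end{prop}

\noindent{\bf Proof:} The $H_l$ have the same degree on each component of
$Y_I$. So all $y_l$ lie on one component, and $x$ has degree zero on the
others. Let $T_I$ be the normalization of this component. If $t$ is a
smooth point of $Y_I$ on it, then by Lemma~\ref{lift}(c) there is a unique
$L_t\in H_1+\Pic^0(X)$ which restricts to $\cO_{Y_I}(t)$. We have
$L_{y_l}=\cO(H_l)$.

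{\em The curves $T_I$ are not rational.} If $T_I$ is rational, then
$t\mapsto L_t$ is constant, and the $H_l$, $l\notin I$, are all linearly
equivalent. If $T_I$ has positive genus, then $t\mapsto L_t$ embeds $T_I$
in $\Pic(X)$, since restriction to $T_I$ turns it into the Abel--Jacobi
map. In that case the $H_l$, $l\notin I$, are pairwise inequivalent. Two
sets $I,I'$ differing by one exchange omit $k-m\geq2$ common indices, so
the same alternative holds for all $I$. In the first case the $x_i$ map
$X$ to $\mathbb{CP}^{k-1}$ with $x^m=1$. Then $X$ is rational, contrary to
$g\geq1$. So the second case holds, and all $H_l$ are pairwise
inequivalent.

{\em They all coincide.} Since $T_I$ has positive genus and
$h^0(\cO_{Y_I})=1$, we have $h^0(\cO_{Y_I}(t))=1$. By Lemma~\ref{lift}(b),
for $t$ in a Zariski open set containing the $y_l$, the class $L_t$
contains a unique effective divisor $H(t)$. It depends algebraically on
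$t$, cuts out the point $t$ on $Y_I$, and satisfies $H(y_l)=H_l$.

Let $I'$ differ from $I$ by one exchange, and let $l\notin I\cup I'$. For
$t$ near $y_l$, the divisor $H(t)$ is near $H_l$, so it cuts out a single
smooth point of $Y_{I'}$. Hence $L_t$ lies in the image of $T_{I'}$. Thus
all $T_I$ have the same image $T\subset\Pic(X)$, and we identify them with
$T$. It contains the distinct points $p_l=[H_l]$.

{\em The genus of $T$ is $g$.} Let $|J|=m$. On $\bar W$ the divisors $H_i$,
$i\in J$, meet only at $z_J$, and transversally. So for $(t_i)_{i\in J}$
near $(p_i)_{i\in J}$, the divisors $H(t_i)$ meet transversally in a single
point. If only $t_i$ moves, this point is the point $t_i$ of
$Y_{J\setminus\{i\}}$. So it depends locally biholomorphically on
$(t_i)_{i\in J}$. Therefore $(t_i)\mapsto\bigcap H(t_i)$ is a dominant
rational map from $SP^m(T)$ to $\bar W$. Pulling back holomorphic
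$1$-forms, we get $g\leq g(T)$. Also $g(T)\leq h^1(\cO_Y)=g$.

It follows that any other component of $Y$ is rational. It would lie over
a point of $A$, where $x$ is ample, whereas $x$ has degree zero on it. So
$Y$ is irreducible. It is generically reduced and has no embedded points,
and its arithmetic and geometric genera agree. Hence $Y_I=T$ for every
$I$.

{\em The morphism.} Given $t\in T$, choose $I$ with $t\neq p_i$ for $i\in
I$. Lemma~\ref{lift}(b) shows that $H(t)$ is defined. These divisors form
a divisor in $X\times T$. No point of $X$ lies on all of them, since the
$H_l$ have no common point. We obtain a morphism
\[
e:X\to SP^n(T),\qquad y\mapsto\{t: y\in H(t)\},
\]
for some $n$, and $e^*(t+SP^{n-1}(T))=H(t)$.

Take $y$ over $z_J$, which is the point $p_l$ of $Y_{J\setminus\{l\}}$ for
each $l\in J$. For $t\notin\{p_i: i\in J\setminus\{l\}\}$, the divisor
$H(t)$ cuts out the reduced point $t$ on $Y_{J\setminus\{l\}}$. Hence
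$e(y)$ contains each $p_l$, $l\in J$, exactly once, and contains no other
point. So $n=m$. The divisor $t+SP^{m-1}(T)$ has top self-intersection $1$,
so $\deg e=x^m=1$.

\subsection{Varieties homeomorphic to a symmetric product}

\noindent{\bf Proof of Theorem~\ref{main}:} If $g=0$, then
$W\subset\mathbb{CP}^{k-1}$ has degree one and is a linear space. By
Theorem~\ref{tech}(b), the coordinate hyperplanes are in general position
on it. Let $U'$ be their complement in $W$, and let $e=f$. If $g\geq1$, let
$e$ be as in Proposition~\ref{symm}, and let
$U'=SP^m(T\setminus\{p_1,\dots,p_k\})$. In both cases $e$ is birational and
$e^{-1}(U')=X\setminus D'\supset U$. We must show that $e:U\to U'$ is an
isomorphism.

The logarithmic $1$-forms of $U'$ generate its cotangent bundle. For $g=0$
this holds because $U'$ embeds in a torus. For $g\geq1$ it holds because
$H^1(T,K_T+\sum p_l-E)=0$ for every divisor $E$ of degree $m<k$.

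Suppose that a component $D_\nu\not\subset D'$ maps onto a divisor. Then a
product of $m-1$ such forms restricts to a nonzero section of
$K_{D_\nu}+D'|_{D_\nu}$. Since $D'=\lceil\varepsilon H\rceil$, we have
$H^1(K+D')=0$. So this section is the residue of a section of
$K+D'+D_\nu$ with a pole along $D_\nu$. That contradicts (\ref{forms}),
because $w_\nu=0$. Hence the strict transform of every prime divisor of
$U'$ meets $U$.

Let $U_0\subset U$ be the locus where $e$ is a local isomorphism. Then $e$
embeds $U_0$ as an open subset of $U'$, and we have just shown that
$U'\setminus e(U_0)$ has codimension at least $2$. The set $U\setminus U_0$
is the zero set of the Jacobian, so it is empty or of codimension $1$.

The map $H^1(U')\to H^1(U)$ is injective because $e$ is dominant, and both
spaces have dimension $2g+k-1$. By Proposition~\ref{top}(a), applied to
$U$ and to $U'$, it follows that $e^*$ is an isomorphism of mixed Hodge
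structures in all degrees. So $U$ and $U'$ have the same Hodge--Deligne
polynomial. By additivity, so do $U\setminus U_0$ and $U'\setminus e(U_0)$.
The degree of this polynomial is twice the dimension, so both sets are
empty. Thus $e:U\to U'$ is an isomorphism.

It remains to prove uniqueness for $g\geq1$. Suppose that $U\cong
SP^m(C)\cong SP^m(C')$, and choose $X$ dominating the symmetric products of
both completed curves. By Proposition~\ref{top}(b), the two systems of
peripheral classes in $\Gamma$ agree up to order and a common sign. Both
systems consist of meridians, so by Lemma~\ref{simplex} the sign is
positive. Hence, if $C=\bar C\setminus\{q_1,\dots,q_k\}$, the divisor $H_l$
is the pull-back of $q_l+SP^{m-1}(\bar C)$, and likewise for $C'$.

The line bundles in $H_1+\Pic^0(X)$ are induced by line bundles $L$ of
degree one on $\bar C$, and their spaces of sections are ${\rm
Sym}^mH^0(\bar C,L)$. So $\bar C$ is the locus of effective classes in
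$H_1+\Pic^0(X)$, and $q_l$ is the point $[H_l]$. The same description holds
for $C'$. Therefore $C\cong C'$.

\end{document}
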